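# The Young graph with Jack and Macdonald multiplicities: a Thoma theorem without positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normalized homomorphism from the algebra of symmetric functions to $\mathbb C$ defines a complex measure on each level of the Young graph with Jack or Macdonald edge multiplicities. We find the exponential growth rate of the total variations of these measures. The rate is finite exactly when the homomorphism has summable complex Thoma parameters, and it then equals their smallest possible $\ell^1$ norm. The classification theorems of Thoma, Kerov–Okounkov–Olshanski and Matveev follow from the case of rate one. We also identify the complex harmonic functions of at most exponential growth with the Poisson integrals over complexified Thoma simplices.

## 1. The main result

Our notation follows Macdonald [8]. The formulas taken from that book are collected in the Appendix.

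Let $\Lambda$ be the algebra of symmetric functions over $\mathbb C$. We treat two bases $\{P_\lambda\}$ simultaneously:

- **(J)** the Jack functions with parameter $\theta>0$, for which we put $\tau_k=1/\theta$;
- **(M)** the Macdonald functions with $-1<q,t<1$, for which we put $\tau_k=(1-q^k)/(1-t^k)$.

Define positive numbers $\dim\lambda$ by $p_1^n=\sum_{|\lambda|=n}\dim\lambda\cdot P_\lambda$. For a linear functional $\varphi$ on $\Lambda$, set
$$M_n(\lambda)=\dim\lambda\cdot\varphi(P_\lambda),\qquad V_n(\varphi)=\sum_{|\lambda|=n}|M_n(\lambda)|.$$
If $\varphi$ is a homomorphism and $\varphi(p_1)=1$, then $M_n$ has total mass 1. In that case all the values $\varphi(P_\lambda)$ are non-negative if and only if $V_n(\varphi)=1$ for every $n$.

A *triple* $\omega=(\alpha,\beta,\gamma)$ consists of two complex sequences and a complex number, with finite norm
$$|\omega|=\sum|\alpha_i|+\sum|\beta_j|+|\gamma|.$$
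Zero terms and the order of terms are disregarded. A triple defines a homomorphism $\varphi_\omega$ by
$$\varphi_\omega(p_k)=\gamma\,\delta_{k1}+\sum_i\alpha_i^k-\tau_k\sum_jy_j^k,\qquad y_j=-\beta_j/\tau_1. \tag{1.1}$$
Thus $\varphi_\omega(p_1)=\sum\alpha_i+\sum\beta_j+\gamma$. In case (J) the last term of (1.1) is $(-\theta)^{k-1}\sum\beta_j^k$.

Complex parameters may cancel, so we single out the *reduced* triples:

- in case (M), no non-zero number occurs both among the $\alpha_i$ and among the $y_j$;
- in case (J) with $\theta=r/s$ in lowest terms, no non-zero number occurs at least $s$ times among the $\alpha_i$ and at least $r$ times among the $y_j$;
- in case (J) with irrational $\theta$, every triple is reduced.

**Theorem A.** *Let $\varphi:\Lambda\to\mathbb C$ be any algebra homomorphism with $\varphi(p_1)=1$. The limit*
$$\rho(\varphi)=\lim_{n\to\infty}V_n(\varphi)^{1/n}\in[1,\infty]$$
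*exists. It is finite if and only if $\varphi=\varphi_\omega$ for some triple $\omega$. In that case exactly one such triple is reduced. It is the triple of least norm representing $\varphi$, and its parameters satisfy*
$$\rho(\varphi)=\sum_i|\alpha_i|+\sum_j|\beta_j|+|\gamma|.$$

**Corollary 1.1.** *Let $\varphi$ be a homomorphism with $\varphi(p_1)=1$ and all $\varphi(P_\lambda)$ real. Suppose that, along some infinite sequence of levels $n$,*
$$\min_{|\lambda|=n}\ \dim\lambda\cdot\varphi(P_\lambda)\ \ge\ -e^{o(n)}.$$
*Then $\varphi=\varphi_\omega$ for a unique non-negative triple $\omega$, and $|\omega|=1$. The bound $-e^{o(n)}$ cannot be replaced by $-(1+\varepsilon)^n$ for any $\varepsilon>0$.*

With the lower bound $0$ in place of $-e^{o(n)}$, this classification is known. For Schur functions it is the theorem of Aissen–Schoenberg–Whitney, Edrei and Thoma [1], [2], [12]. In case (J) it is Theorem A of Kerov, Okounkov and Olshanski [6]. In case (M) it was conjectured by Kerov [5] and proved by Matveev [9]. Gorin [3] recently identified the non-negative parameters with row and column frequencies for $0\le q,t<1$, and Corollary 8.1 extends this to complex parameters. All these works assume that $\varphi$ is non-negative. As far as we know, Theorem A is new even for Schur functions.

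Theorem B in Section 4 drops multiplicativity as well. It extends the Poisson representation of [6] to all complex harmonic functions of at most exponential growth.

From the earlier boundary theory, the proof of Theorem A uses only the Vershik–Kerov asymptotics for the ordinary Young graph [13]. The scheme of splitting off parameters until a zero-free entire function remains goes back to [1], [2]. Matveev [9] carried it over to Macdonald functions, and also exploited the weak interaction of distant boxes in the Pieri rule. In those papers the splitting depends on positivity. Here it comes from a maximal ideal in a Banach algebra of Pieri operators.

Section 2 contains elementary estimates, and Section 3 an illustration. Section 4 introduces the complex Thoma simplex. Sections 5 and 6 supply the two ingredients of Theorem A, and Section 7 the estimate behind Theorem B. The proofs are completed in Section 8.

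## 2. The growth of a harmonic function

The letter $C$ stands for constants depending only on $\theta$, or on $q,t$. For $f\in\Lambda$ write
$$fP_\mu=\sum_\lambda c(f;\mu,\lambda)P_\lambda.$$
The edge multiplicities of the Young graph $\mathbb Y$ are $\varkappa(\mu,\lambda)=c(p_1;\mu,\lambda)$. A function $\varphi:\mathbb Y\to\mathbb C$ is *harmonic* if $\varphi(\mu)=\sum_\lambda\varkappa(\mu,\lambda)\varphi(\lambda)$. We identify it with the functional $P_\lambda\mapsto\varphi(\lambda)$. Harmonicity then says that $\varphi(p_1f)=\varphi(f)$ for all $f$.

The Pieri coefficients are built from the function $b(a,l)$ of Section A.1. It is bounded away from $0$ and $\infty$, and its explicit form gives
$$\left|\log\left|\frac{b(a+1,l)}{b(a,l)}\right|\right|+\left|\log\left|\frac{b(a,l+1)}{b(a,l)}\right|\right|\le\frac{C}{(a+l+1)^2}. \tag{2.1}$$

**Lemma 2.1** (cf. [3], Section 4). *If $\mu\subset\lambda$ and $|\lambda/\mu|=k$, then*
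$$\sum_{s\in\lambda}\bigl|\log|b_\lambda(s)/b_\mu(s)|\bigr|\le Ck.$$
*Hence the non-zero coefficients $c(e_k;\mu,\lambda)$ and $c(g_k;\mu,\lambda)$ lie in $[C^{-k},C^k]$, and $c(p_1^k;\mu,\lambda)\ge C^{-k}$.*

*Proof.* It suffices to add one box. The other boxes in its row have distinct arms, and those in its column have distinct legs. So (2.1) bounds the sum. The remaining assertions follow from (A.2). ∎

Let $d_\lambda$ be the number of standard tableaux of shape $\lambda$. Fix $C_0\ge1$ with $C_0^{-1}\le\varkappa\le C_0$ on all edges. Then
$$C_0^{-|\lambda|}d_\lambda\le\dim\lambda\le C_0^{|\lambda|}d_\lambda. \tag{2.2}$$
The weight $\dim\lambda$ gives the sharp constant in Theorem A, while $d_\lambda$ has a hook formula. To use both, we take $0<\eta\le1$ and put
$$w(\lambda)=(\dim\lambda)^{1-\eta}\bigl(C_0^{|\lambda|}d_\lambda\bigr)^\eta,\qquad W_n=\sum_{|\lambda|=n}w(\lambda)|\varphi(P_\lambda)|.$$
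Hölder's inequality gives $\sum_\mu\varkappa(\mu,\lambda)w(\mu)\le w(\lambda)$. By iteration and Lemma 2.1,
$$\sum_\mu c(p_1^k;\mu,\lambda)w(\mu)\le w(\lambda),\qquad \sum_{\mu\subset\lambda,\ |\lambda/\mu|=k}w(\mu)\le C^kw(\lambda). \tag{2.3}$$
Both inequalities also hold with $\dim$ in place of $w$. For harmonic $\varphi$ it follows that $V_n$ and $W_n$ are non-decreasing. By (2.2),
$$W_n\le C_0^{2\eta n}V_n. \tag{2.4}$$

## 3. Example: Schur functions

For $\theta=1$, formula (1.1) reads
$$\sum_{k\ge0}\varphi(h_k)z^k=e^{\gamma z}\,\frac{\prod_j(1+\beta_jz)}{\prod_i(1-\alpha_iz)}.$$
The triple is reduced when the fraction is in lowest terms. Theorem A therefore characterizes, up to an exponential factor, the quotients of two Fredholm determinants of trace class operators by the size of their Toeplitz minors $\varphi(s_\lambda)$.

Take one parameter of each kind, with $\alpha+\beta=1$ and $\gamma=0$. Then $\varphi(s_\lambda)=\alpha^a\beta^b$ on the hook $(a+1,1^b)$, and $\varphi(s_\lambda)=0$ on other non-empty diagrams. Hence $V_n=(|\alpha|+|\beta|)^{n-1}$.

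In contrast, $\varphi(p_k)=x^{1-k}$ gives the series $(1-z/x)^{-x}$. For $x\notin\mathbb Z$ this is not meromorphic, so Theorem A gives $V_n^{1/n}\to\infty$.

## 4. The complex Thoma simplex

**Definition.** For $R\ge1$, let $\Omega_R$ be the set of homomorphisms $\varphi_\omega$ with $\varphi_\omega(p_1)=1$ and $|\omega|\le R$. It carries the topology of pointwise convergence.

For $R=1$ all parameters must be non-negative, so $\Omega_1$ is the usual Thoma simplex.

**Theorem B.** *A non-zero complex harmonic function $\varphi$ satisfies $\rho:=\limsup V_n(\varphi)^{1/n}<\infty$ if and only if*
$$\varphi(\lambda)=\int_{\Omega_R}\psi(P_\lambda)\,M(d\psi),\qquad\lambda\in\mathbb Y, \tag{4.1}$$
*for some $R$ and some finite complex Borel measure $M$ on $\Omega_R$. Every such representation has $R\ge\rho$, and there is one with $R\le C\rho$.*

We do not determine the best constant $C$ here. In particular, we leave open whether every harmonic function with $\rho=1$ is represented on $\Omega_R$ for all $R>1$.

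The next three lemmas record the properties of triples that we need.

**Lemma 4.1.** *Let $\omega^+$ be obtained from $\omega$ by taking absolute values of all parameters. Then $|\varphi_\omega(P_\lambda)|\le\varphi_{\omega^+}(P_\lambda)$ and $V_n(\varphi_\omega)\le|\omega|^n$.*

*Proof.* For finitely many parameters, (A.1) gives
$$\sum_\lambda\varphi_\omega(P_\lambda)Q_\lambda=e^{\gamma p_1/\tau_1}\prod_iG(\alpha_i)\prod_jE(\beta_j/\tau_1).$$
By the Pieri rules, $\varphi_\omega(P_\lambda)$ is a polynomial in the parameters with non-negative coefficients. This proves the first inequality, and the general case is a limit. Summing it gives $V_n\le\varphi_{\omega^+}(p_1^n)=|\omega|^n$. ∎

**Lemma 4.2.** *Suppose $\varphi_{\omega_n}(p_1)=1$ and $\limsup|\omega_n|\le R$. Then a subsequence of $\varphi_{\omega_n}$ converges to a point of $\Omega_R$. In particular, $\Omega_R$ is compact.*

*Proof.* Order the parameters by decreasing modulus. Pass to a subsequence along which each $\alpha_i$ and each $\beta_j$ converges. The $i$-th parameters are uniformly $O(1/i)$, so the sums (1.1) converge for $k\ge2$. By the triangle inequality, the limiting parameters satisfy
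$$\sum_{i\le J}(|\alpha_i|+|\beta_i|)+\Bigl|1-\sum_{i\le J}(\alpha_i+\beta_i)\Bigr|\le R$$
for every $J$. Let $J\to\infty$ and put $\gamma=1-\sum\alpha_i-\sum\beta_j$. ∎

**Lemma 4.3.** *(a) If $|\varphi_\omega(p_k)-\varphi_{\omega'}(p_k)|^{1/k}\to0$, then $\varphi_\omega(p_k)=\varphi_{\omega'}(p_k)$ for all $k\ge2$.*

*(b) Distinct reduced triples define distinct homomorphisms.*

*(c) A non-reduced triple can be replaced by one of smaller norm with the same homomorphism.*

*Proof.* Let $A(x)$ and $Y(x)$ count the occurrences of $x\ne0$ among the $\alpha_i$ and the $y_j$. Put
$$m_\omega(x)=\begin{cases}A(x)-Y(x)/\theta&\text{in case (J)},\\ A(x)-A(x/t)-Y(x)+Y(x/q)&\text{in case (M)},\end{cases}$$
omitting terms with zero denominator. For $k\ge2$, the sum $\sum_xm_\omega(x)x^k$ equals $\varphi_\omega(p_k)$ in case (J) and $(1-t^k)\varphi_\omega(p_k)$ in case (M).

Let $m=m_\omega-m_{\omega'}$. The meromorphic function $\sum_xm(x)x^2z^2/(1-xz)$ has a pole at $1/x$ whenever $m(x)\ne0$. Under the hypothesis of (a) it is entire. Thus $m_\omega=m_{\omega'}$, which proves (a).

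For (b), we show that $m_\omega$ determines the functions $A,Y$ of a reduced triple. In case (J) this is immediate from the definition. In case (M), take $x$ of largest modulus at which $(A,Y)\ne(A',Y')$. Then $A(x)-Y(x)=A'(x)-Y'(x)$. Each pair contains a zero, so the pairs agree, a contradiction. Finally, $\varphi_\omega(p_1)$ determines $\gamma$.

For (c) in case (J), delete $s$ copies of the common value from $\alpha$ and $r$ copies from $y$. In case (M), replace a pair $(\alpha_i,y_j)=(x,x)$ by $(qx,tx)$. This preserves (1.1), because $1-\tau_k=q^k-\tau_kt^k$. ∎

## 5. Pieri coefficients in a fixed number of variables

The first ingredient compares multiplication by a symmetric polynomial with multiplication by a power of $p_1$. The comparison is uniform in the diagrams.

**Theorem 5.1.** *Fix $N$ and $\delta>0$. Let $S$ be a homogeneous symmetric polynomial of degree $a$ in $N$ variables. Suppose that its monomial coefficients are bounded in modulus by those of $p_1^a$. Then, for all $\mu,\lambda$ with at most $N$ rows,*
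$$|c(S;\mu,\lambda)|\le C_{N,\delta}\,e^{\delta a}\,c(p_1^a;\mu,\lambda).$$

*Proof.* Both sides vanish unless $\mu\subset\lambda$ and $|\lambda/\mu|=a$. Put $k_i=\lambda_i-\mu_i$ and $B=a!/\prod k_i!$. Let $k^+$ be the decreasing rearrangement of $(k_i)$.

*Upper bound.* The monomial function $m_\nu$ is a linear combination of the products $e_{\pi'}$ with $\pi\le\nu$ in dominance order. Multiplication by $e_{\pi'}$ adds vertical strips of sizes $\pi'_1,\pi'_2,\dots$. Hence $c(m_\nu;\mu,\lambda)\ne0$ implies $k^+\le\nu$, and therefore $a!/\prod\nu_i!\le B$.

On the unit torus, $|m_\nu|\le N!$. The $P_\lambda$ are orthogonal there, with norms bounded above and below (Section A.3). So $|c(m_\nu;\mu,\lambda)|\le C_N$, and
$$|c(S;\mu,\lambda)|\le C_N(a+1)^NB. \tag{5.1}$$

*Lower bound.* By (5.1) and Lemma 2.1 we may assume that $a$ is large. Put $D=\lceil a^{2/3}\rceil$. Consider the $B$ words containing $k_i$ letters $i$ for each $i$. Let $X_i(s)$ count the letters $i$ in the first $s$ positions. By Hoeffding's inequality for sampling without replacement [4], the proportion of words violating
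$$|X_i(s)-sk_i/a|\le D\quad\text{for all }i,s \tag{5.2}$$
is at most $2Na\,e^{-2D^2/a}\le1/2$.

Take a word satisfying (5.2). For each $i$, delete the first $3iD$ letters $i$, or all of them if there are fewer. Read each remaining letter $i$ as an instruction to add a box to row $i$, starting from $\mu$.

The numbers $\ell_i(s)=\mu_i+sk_i/a$ weakly decrease in $i$. Suppose a letter $i>1$ in original position $s$ has just been executed. Row $i$ then has length at most $\ell_i(s)+D-3iD$. Row $i-1$ has length at least $\ell_{i-1}(s)+2D-3iD$. Thus the step is legal, and all boxes above the new one have arms at least $D$. By (2.1), its multiplicity is $e^{O(1/D)}$. Steps in the first row have multiplicity 1.

At most $3N^2D$ boxes of $\lambda$ remain. Add them in a fixed legal order. The resulting path has weight at least $e^{-O(a/D+D)}$, and it arises from at most $(Na)^{3N^2D}$ words. Consequently
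$$c(p_1^a;\mu,\lambda)\ge B\,e^{-O(a^{2/3}\log a)},$$
uniformly in $\mu$ and $\lambda$. Together with (5.1), this proves the theorem. ∎

## 6. Splitting off long rows and columns

The second ingredient extracts Thoma parameters from a growth bound. Throughout this section $\eta$ is fixed, and $\varphi$ is a homomorphism with $\varphi(p_1)=1$.

**Theorem 6.1.** *Let $R>\liminf W_n^{1/n}$. There exist $\varphi_\omega\in\Omega_R$ and a homomorphism $\psi:\Lambda\to\mathbb C$ such that*
$$\varphi(p_k)=\varphi_\omega(p_k)+\psi(p_k)\qquad(k\ge2),$$
$$|\psi(g_k)|,\ |\psi(e_k)|\le (CR)^k/(k!)^\eta\qquad(k\ge1).$$

A sequence of diagrams *tends to the profile* $(\bar\alpha,\bar\beta)$ if $|\lambda|\to\infty$, $\lambda_i/|\lambda|\to\bar\alpha_i$ and $\lambda'_j/|\lambda|\to\bar\beta_j$ for all $i,j$. A sequence of finite sets tends to the profile if every selection from these sets does. The algebra $\Lambda$ acts on functions on $\mathbb Y$ by
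$$(f\Phi)(\mu)=\sum_\lambda c(f;\mu,\lambda)\Phi(\lambda). \tag{6.1}$$
The function $\lambda\mapsto\varphi(P_\lambda)$ is a joint eigenfunction. We first localize it by the cut-off method familiar from Shnol's theorem in spectral theory.

**Lemma 6.1.** *Along a sequence $T\to\infty$ there exist numbers $R_T\to R_*\in(0,R]$ and non-zero finitely supported functions $\Phi_T$, whose supports tend to a profile, such that for every $k$*
$$\|e_k\Phi_T-\varphi(e_k)\Phi_T\|_T=o(\|\Phi_T\|_T).$$
*Here $\|\Phi\|_T=\sum_\lambda w(\lambda)R_T^{-|\lambda|}|\Phi(\lambda)|$.*

*Proof.* Choose $R'$ with $1\le R'<R$ and $W_T\le(R')^T$ for infinitely many $T$. Choose a smooth function $v$ on $[0,1]$ with
$$v'\le\log R,\qquad v(0)=0,\qquad v(1)>\log R',$$
and with $v(s_0)<0$ for some $s_0\in(0,1)$. Let $n=n(T)$ maximize $\log W_m-Tv(m/T)$ over $0\le m\le T$.

Recall that $W_m$ is non-decreasing and $W_0=1$. The value at $m=\lfloor s_0T\rfloor$ is therefore positive, and it exceeds all values with $m/T$ sufficiently small. The values with $m/T$ near 1 are negative. Hence $n/T$ stays away from 0 and 1.

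Put $\log R_T=v'(n/T)$. Maximality and Taylor's formula give
$$W_mR_T^{-m}\le e^{O(T^{1/3})}\,W_nR_T^{-n}\qquad\text{for }|m-n|\le T^{2/3}.$$
Give each $\lambda$ the mass $w(\lambda)R_T^{-|\lambda|}|\varphi(P_\lambda)|$. Let $\nu_T$ have the largest mass on level $n$. Let $U_r$ be the ball of radius $r$ about $\nu_T$ in the graph distance. Since level $n$ has $e^{O(\sqrt T)}$ vertices, the mass of $U_{T^{2/3}}$ is at most $e^{O(\sqrt T)}$ times that of $\nu_T$.

Put $\ell=\lfloor T^{1/12}\rfloor$ and consider the radii $0,\ell,2\ell,\dots$ up to $T^{2/3}$. For two consecutive radii $r$ and $r+\ell$, the ratio of the masses of the balls is $\exp O(T^{-1/12})=1+o(1)$. Define $\Phi_T(\lambda)=\varphi(P_\lambda)$ on $U_{r+\ell}$, and $\Phi_T=0$ elsewhere.

The function $e_k\Phi_T-\varphi(e_k)\Phi_T$ vanishes on $U_{r+\ell-k}$. Once $\ell\ge2k$, its other values involve only values of $\Phi_T$ outside $U_r$. By Lemma 2.1 and (2.3), the operator $e_k$ is bounded uniformly in $T$. This gives the required estimate.

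Finally, pass to a subsequence along which $R_T$ converges and $\nu_T$ tends to a profile. The radius of the support is $o(n)$, so the supports tend to the same profile. ∎

Fix this profile $(\bar\alpha,\bar\beta)$. Call a pair $N,N'\ge0$ *admissible* if $\bar\alpha_N>\bar\alpha_{N+1}$ and $\bar\beta_{N'}>\bar\beta_{N'+1}$, where $\bar\alpha_0=\bar\beta_0=\infty$. Fix such a pair.

Let $\Lambda'$ and $\Lambda''$ be the quotients of $\Lambda$ by the spans of the $P_\lambda$ with more than $N$ rows and more than $N'$ columns, respectively. Then $\Lambda'$ is the algebra of symmetric polynomials in $x_1,\dots,x_N$. By duality (Section A.2), $\Lambda''$ is the algebra of symmetric polynomials in $x'_1,\dots,x'_{N'}$. We scale these variables so that
$$p_k\mapsto-\tau_k\sum_j(-x'_j/\tau_1)^k.$$
Theorem 5.1 holds in $\Lambda''$ too, since it is unaffected by positive rescaling of the basis. Put
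$$\mathcal A=\Lambda'\otimes\Lambda''\otimes\Lambda,\qquad \Delta p_k=p_k\otimes1\otimes1+1\otimes p_k\otimes1+1\otimes1\otimes p_k.$$
This defines a homomorphism $\Delta:\Lambda\to\mathcal A$, with $\Delta e_k=\sum_{i+j+l=k}e_i\otimes e_j\otimes e_l$.

To a diagram $\lambda$ attach the basis vector $P_\xi\otimes P_\zeta\otimes P_\pi$ of $\mathcal A$. Here $\xi$ consists of the first $N$ rows, $\zeta$ of the first $N'$ columns, and $\pi$ is what remains after deleting both.

As $\lambda$ tends to the profile, the gaps after row $N$ and column $N'$ tend to infinity. So, for fixed $k$, removing $k$ boxes from $\lambda$ is eventually the same as removing $k$ boxes in total, independently, from $\xi$, $\zeta$ and $\pi$. The three groups of removed boxes occupy disjoint rows and disjoint columns.

For fixed $F\in\mathcal A$, we may therefore write $c(F;\mu,\lambda)$ for the matrix elements of multiplication by $F$ in the tensor basis, once $\lambda$ is close enough to the profile. Formula (6.1) then defines $F\Phi_T$ for large $T$, compatibly with products.

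**Lemma 6.2.** *For fixed $k$, as $\lambda$ tends to the profile,*
$$c(e_k;\mu,\lambda)=(1+o(1))\,c(\Delta e_k;\mu,\lambda)$$
*uniformly in $\mu$.*

*Proof.* The shape $\lambda/\mu$ is a vertical strip exactly when its three parts are. We compare the products (A.2) column by column. At most $k$ columns are involved.

A column meeting the part in $\xi$ contributes the same factor to both sides.

A column meeting the part in $\pi$ has $N$ additional boxes in $\lambda$. Their arms tend to infinity, so they contribute $1+o(1)$.

In a column meeting the part in $\zeta$, the boxes below row $\lambda'_{N'+1}$ contribute equally to both sides. The other boxes have distinct legs, all at least $\lambda'_{N'}-\lambda'_{N'+1}$. By (2.1), they contribute $1+o(1)$ to either side. ∎

For $F\in\mathcal A$ define
$$\|F\|=\sup\ \limsup\ \sum_\mu|c(F;\mu,\lambda)|\,R_*^{|\lambda/\mu|}\,\frac{w(\mu)}{w(\lambda)},$$
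where the supremum is over all sequences $\lambda$ tending to the profile. This class of sequences is stable under removing a bounded number of boxes. Hence $\|FF'\|\le\|F\|\,\|F'\|$. By Lemma 2.1 and (2.3), the seminorm is finite on the generators $e_k$ of each factor, and so on all of $\mathcal A$. Also $\|1\|=1$. Lemma 6.2 and (2.3) give
$$\|\Delta p_1\|\le R. \tag{6.2}$$

**Lemma 6.3.** *There is a homomorphism $\chi:\mathcal A\to\mathbb C$ with $\chi\circ\Delta=\varphi$ and $|\chi(F)|\le\|F\|$ for all $F$.*

*Proof.* If the supports of functions $\Psi_T$ tend to the profile, then $\|F\Psi_T\|_T\le(\|F\|+o(1))\|\Psi_T\|_T$. Let $I$ be the ideal generated by the elements $\Delta e_k-\varphi(e_k)$. Lemmas 6.1 and 6.2 show that $\|F\Phi_T\|_T=o(\|\Phi_T\|_T)$ for every $F\in I$. Therefore $\|1-F\|\ge1$ for every $F\in I$.

Factor out the elements of seminorm zero and complete. We obtain a commutative unital Banach algebra in which the closure of $I$ is a proper ideal. A maximal ideal containing it is the kernel of a character of norm one. ∎

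*Proof of Theorem 6.1.* On $\Lambda'$ and $\Lambda''$, the character $\chi$ is evaluation at some points $\alpha\in\mathbb C^N$ and $\beta\in\mathbb C^{N'}$. Let $\psi$ be its restriction to the third factor. Put $\gamma=\psi(p_1)$ and $\omega=(\alpha,\beta,\gamma)$. Then $\varphi_\omega(p_1)=1$, and $\varphi(p_k)=\varphi_\omega(p_k)+\psi(p_k)$ for $k\ge2$.

*Step 1: the norm of $\omega$.* Choose $u_i,u'_j,u_0$ of modulus one with $u_i\alpha_i=|\alpha_i|$, $u'_j\beta_j=|\beta_j|$ and $u_0\gamma=|\gamma|$. Let $F_k\in\mathcal A$ be the average of
$$\Bigl(\sum_iu_ix_i+\sum_ju'_jx'_j+u_0(1\otimes1\otimes p_1)\Bigr)^k$$
over all permutations of the $x_i$ and of the $x'_j$. Expand by the trinomial theorem and apply Theorem 5.1 in the first two factors. For each $\delta>0$ this gives
$$|c(F_k;\mu,\lambda)|\le\mathrm{const}\cdot e^{\delta k}\,c((\Delta p_1)^k;\mu,\lambda),$$
with a constant independent of $k,\mu,\lambda$. By (6.2), $\limsup|\chi(F_k)|^{1/k}\le R$.

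On the other hand, $\chi(F_k)$ is the average of the $k$-th powers of finitely many fixed complex numbers, one of which is $|\omega|$. For such an average the upper limit above is the largest modulus, as one sees from the poles of its generating function. Hence $|\omega|\le R$.

*Step 2: the remainder.* Let $\sum'$ denote summation over the diagrams $\mu$ obtained from $\lambda$ by removing a horizontal $k$-strip from $\pi$. Hölder's inequality and (2.3) for $\dim$ give
$${\sum}'\,\frac{w(\mu)}{w(\lambda)}\le C^k\Bigl({\sum}'\,\frac{d_\mu}{d_\lambda}\Bigr)^\eta. \tag{6.3}$$
Write $n=|\lambda|$ and $m=|\pi|$, and let $\sigma\subset\pi$ correspond to $\mu$. Outside $\pi$, at most $k(N+N')$ hook lengths change, and they all tend to infinity. The hook formula yields
$$\frac{d_\mu}{d_\lambda}=(1+o(1))\,\frac{m(m-1)\cdots(m-k+1)}{n(n-1)\cdots(n-k+1)}\,\frac{d_\sigma}{d_\pi}.$$
By the Pieri rule for Schur functions, $\sum'd_\sigma=d_{\pi/(k)}$, the number of standard tableaux of this skew shape. Moreover,
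$$m/n\to m_0=1-\sum_{i\le N}\bar\alpha_i-\sum_{j\le N'}\bar\beta_j.$$
The Vershik–Kerov theorem (Section A.4) now shows that $\sum'd_\mu/d_\lambda\to h_k^\circ$. Here $f^\circ$ denotes the value of $f$ at
$$p_1=m_0,\qquad p_r=\sum_{i>N}\bar\alpha_i^r+(-1)^{r-1}\sum_{j>N'}\bar\beta_j^r\quad(r\ge2).$$
If $m_0=0$, the same conclusion follows simply from $d_{\pi/(k)}\le d_\pi$.

By Lemmas 2.1 and 6.3 and inequality (6.3), $|\psi(g_k)|\le(CR)^k(h_k^\circ)^\eta$. The same argument with vertical strips gives $|\psi(e_k)|\le(CR)^k(e_k^\circ)^\eta$. The constant $C$ does not depend on $N,N'$.

*Step 3: passage to the limit.* Take a sequence of admissible pairs, possibly constant, with $\bar\alpha_{N+1}+\bar\beta_{N'+1}\to0$. Then $p_r^\circ\to0$ for $r\ge2$, while $0\le p_1^\circ\le1$. So the upper limits of $h_k^\circ$ and $e_k^\circ$ are at most $1/k!$.

By Step 1 and Lemma 4.2, along a subsequence $\varphi_\omega$ converges in $\Omega_R$ and $\psi(p_1)$ converges. Then every $\psi(p_k)$ converges too. The limits have the stated properties. ∎

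## 7. An inverse branching formula and a coefficient estimate

This section is needed only for Theorem B. Write $[P_\lambda]f$ for the coefficient of $P_\lambda$ in $f$, and put $\|f\|_\infty=\sup_{|\omega|\le1}|\varphi_\omega(f)|$.

**Theorem 7.1.** *If $f$ is homogeneous of degree $n=|\lambda|$, then*
$$|[P_\lambda]f|\le C^n\dim\lambda\cdot\|f\|_\infty.$$

We use a formula that removes the first row of $\lambda$. It is a relative of the inverse Pieri formula of Lassalle and Schlosser [7] and of the raising operator series of Shiraishi and Noumi–Shiraishi [11], [10]. As in the latter works, it comes from a series eigenfunction of Macdonald's operator.

**Lemma 7.1.** *Put $u=1$ in case (J), and $u=q/t$ in case (M) with $qt\ne0$. Let $\lambda=(L,\nu_1,\nu_2,\dots)$, and let $f$ be homogeneous of degree $|\lambda|$. Then*
$$[P_\lambda]f=\sum_{k\ge0}\sum_\sigma c(g_k;\sigma,\nu)\prod_{(j,v)\in\nu/\sigma}\bigl(u\,b(L-v,j)\bigr)\cdot[x^{L+k}P_\sigma(X)]\,\frac{f(x,X)}{G(1/x)G(u/x)}. \tag{7.1}$$
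*The series $G$ is taken in the alphabet $X$, and the fraction is expanded in powers of $1/x$.*

*Proof.* In case (M) both sides are rational in $q,t$, and case (J) is their limit. So we may assume that $q\in(0,1)$ is transcendental and $t=q^\theta$ with $\theta$ a positive integer. Take $X=(X_1,\dots,X_N)$ with $N\ge|\lambda|$, and use the notation of Section A.3.

For a weakly decreasing $\kappa\in\mathbb Z^N$ consider the series
$$F_{K,\kappa}=\sum_{k\ge0}x^{K-k}\sum_\mu c(g_k;\kappa,\mu)\prod_{(j,v)\in\mu/\kappa}b(K-v,j-1)^{-1}\,P_\mu(X).$$
Here $(j,v)\in\mu/\kappa$ means $\kappa_j<v\le\mu_j$.

Any fixed initial part of this series agrees with that of $P_{(K,\kappa)}(x,X)$ for large $K$. To see this, shift $\kappa$ to a partition and apply (A.3). The columns missing $(K,\kappa)/\mu$ are those meeting $\mu/\kappa$. Each consists of a column of $\kappa$ and one more box on top, with arm $K-v$ and leg $j-1$.

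It follows that
$$D^*F_{K,\kappa}=\Bigl(q^{-K}+\sum_jq^{-\kappa_j}t^j\Bigr)F_{K,\kappa} \tag{7.2}$$
whenever the coefficients have no poles. Indeed, each order of this equation in $1/x$ is a rational identity in $q^K$ that holds for all large integers $K$.

Now take $K=-L-N\theta$ and $\kappa_j=\theta-\nu_{N+1-j}$, and call the resulting series $F$. Write $\mu_j=\theta-\sigma_{N+1-j}$, so that $P_\mu(X)=(X_1\cdots X_N)^\theta P_\sigma(1/X)$. A box $(j,v)$ of $\nu/\sigma$ corresponds to the box $(N+1-j,\theta+1-v)$ of $\mu/\kappa$. Its factor becomes $u\,b(L-v,j)$, which is finite.

The eigenvalue in (7.2) is now that of $D$ on $P_\lambda$. Distinct diagrams have distinct eigenvalues. By adjointness, the constant term functional
$$f\mapsto\operatorname{CT}\bigl[f\,F\,\Pi(x,X)\bigr]$$
vanishes on all $P_{\tilde\lambda}$ with $\tilde\lambda\ne\lambda$.

Since $t=q^\theta$, reversing the finite products $(x/X_j;q)_\theta$ gives
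$$\Pi(x,X)=\mathrm{const}\cdot\Pi(X)\,\frac{x^{N\theta}(X_1\cdots X_N)^{-\theta}}{G(1/x)G(u/x)}.$$
Orthogonality in $X$ gives
$$c(g_k;\kappa,\mu)\,\langle P_\sigma,P_\sigma\rangle'=c(g_k;\sigma,\nu)\,\langle P_\nu,P_\nu\rangle'.$$
Hence the functional is a non-zero multiple of the right side of (7.1). Indices $\sigma$ with a negative part contribute nothing.

Finally, $P_\lambda(x,X)$ has leading term $x^LP_\nu(X)$ in $x$. So the right side of (7.1) equals 1 at $f=P_\lambda$. ∎

*Proof of Theorem 7.1.* In case (M) we first make a reduction. Let $\|f\|_S$ denote the norm $\|f\|_\infty$ of the Schur case $\theta=1$. The sequence $p_k=-y^k$ is produced in (1.1) by the $\alpha$-parameters $ty,t^2y,\dots$ and the $y$-parameters $y,qy,q^2y,\dots$. Therefore $\|f\|_S\le C^n\|f\|_\infty$. By (2.2), it suffices to prove
$$|[P_\lambda]f|\le C^nd_\lambda\|f\|_S.$$

By (A.3) and unitriangularity, $[P_\lambda]f$ is holomorphic in $(q,t)$ in the unit bidisc. By the maximum principle, we may assume that $q,t$ are complex with $|q|=|t|=r_0$, for a fixed $r_0\in(0,1)$. Then $|u|=1$. Estimate (2.1) and the first assertion of Lemma 2.1 hold uniformly on this torus. In the rest of the proof, $\|f\|$ means $\|f\|_S$ in case (M) and $\|f\|_\infty$ in case (J).

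*The two steps.* Formula (7.1) is a *row step*. It deletes the first row and then a horizontal strip. Duality gives a *column step*, which deletes the first column and then a vertical strip. In a column step, $f(x,X)$ is replaced by the substitution $p_k\mapsto p_k-\tau_k(-x)^k$, and the denominator is $E(1/x)E(1/(ux))$.

By Lemma 2.1, the scalar coefficient in either step has modulus at most $C^{|\lambda|-|\sigma|}$. This includes the ratio of the constants $b_\lambda$ and $b_\sigma$ introduced by duality.

*The order of steps.* For the current diagram $\sigma$, compare the least number $4^m\ge\sigma_1$ with the least number $2\cdot4^{m'}\ge\sigma'_1$, where $m,m'\ge0$ are integers. Make a row step if the former is larger, and a column step otherwise. Continue until the diagram is empty.

Consider one resulting chain, with $r$ steps. At step $i$, let $R_i$ be the larger of the two numbers, $L_i$ the length of the deleted row or column, and $n_i$ the total number of deleted boxes. Then
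$$L_i\le R_i<4L_i,\qquad L_i\le n_i\le2L_i,\qquad\sum R_i\le4n.$$
The $R_i$ weakly decrease, and steps of different types have radii differing by a factor of at least 2.

A step removes at least $\sqrt{|\sigma|}/4$ boxes, so it lowers $\sqrt{|\sigma|}$ by at least $1/8$. Thus $r\le8\sqrt n$. There are at most $2^{L_i}$ choices of strip at step $i$. By induction, there are at most $2^n$ chains.

*The contribution of a chain.* Up to a scalar of modulus at most $C^n$, it is the coefficient of $z_1^{n_1}\cdots z_r^{n_r}$ in
$$f(z)\prod_{i<j}K_{ij}(z_j/z_i).$$
Here $f(z)$ is the specialization to which row steps contribute $z_i^k$ and column steps contribute $-\tau_k(-z_i)^k$ in $p_k$. The factor $K_{ij}$ is the reciprocal of the denominator from step $i$, specialized at the variable of step $j$:

- for two row steps, $K(s)=\dfrac{(s;q)_\infty(us;q)_\infty}{(ts;q)_\infty(qs;q)_\infty}$ in case (M), and $K(s)=(1-s)^{2\theta}$ in case (J);
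- for two column steps, $K$ is the same function with dual parameters;
- for steps of different types, $K(s)=(1+s)^{-1}(1+u^{\pm1}s)^{-1}$.

In each case, the absolute values of the terms of the Taylor series at $s=R_j/R_i$ have sum at most $C$.

On the torus $|z_i|=R_i$ we have $|f(z)|\le(Cn)^n\|f\|$. In case (M) this uses the expansion $\tau_ky^k=\sum_{m\ge0}\bigl((t^my)^k-(qt^my)^k\bigr)$. Since $r^2\le64n$, Cauchy's inequality bounds the contribution of the chain by
$$C^nn^n\|f\|\prod_iR_i^{-n_i}. \tag{7.3}$$

*Comparison with the hook product $H(\lambda)=n!/d_\lambda$.* Let $d\le\sqrt n$ be the side of the Durfee square. The hooks in this square have sum $dn$, so their product is at most $(n/d)^{d^2}\le e^nd^{d^2}$. To the right of the square a hook is at most its arm plus $d$. Below the square it is at most its leg plus $d$. Multiplying along rows and columns gives
$$H(\lambda)\le e^n\prod_{(j,v)\in\lambda}\max(j,v,d).$$
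A box deleted at step $i$ has both original coordinates at most $R_i+r$. Since $n_i\le2R_i$,
$$H(\lambda)\le e^n\prod_i(R_i+8\sqrt n)^{n_i}\le e^{n+16r\sqrt n}\prod_iR_i^{n_i}\le C^n\prod_iR_i^{n_i}.$$
So (7.3) is at most $C^nd_\lambda\|f\|$. Summing over the chains and using (2.2) completes the proof. ∎

## 8. Proofs of the main theorems

**Lemma 8.1.** *Let $\psi$ be a homomorphism for which $G_\psi(z)=\sum\psi(g_k)z^k$ and $E_\psi(z)=\sum\psi(e_k)z^k$ are entire. Then these functions have no zeros, and $|\psi(p_k)|^{1/k}\to0$.*

*Proof.* In case (J), $G_\psi(z)=E_\psi(-z)^{-\theta}$ near zero. Comparing residues of the logarithmic derivatives, we find that at every point the order of $G_\psi(z)$ is $-\theta$ times the order of $E_\psi(-z)$. Both orders are non-negative, so both vanish.

In case (M), the definitions give
$$G_\psi(z)E_\psi(-z)=G_\psi(qz)E_\psi(-tz).$$
A zero of the left side of least modulus would produce another one of smaller modulus. So there are no zeros.

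In both cases $\log E_\psi(z)=-\sum\psi(p_k)(-z)^k/k$ is entire. ∎

*Proof of Theorem A.* Put $\rho_-=\liminf V_n^{1/n}$. If $\rho_-=\infty$, the limit is infinite, and by Lemma 4.1 no triple represents $\varphi$. Assume that $\rho_-<\infty$.

By (2.4), Theorem 6.1 applies whenever $R>C_0^{2\eta}\rho_-$. First take $\eta=1$. Then $E_\psi$ has exponential type, and it has no zeros by Lemma 8.1. Thus $E_\psi(z)=e^{cz}$, so $\psi(p_k)=0$ for $k\ge2$. This shows that $\varphi=\varphi_{\omega_1}$ for some triple $\omega_1$.

Now let $R>\rho_-$ be arbitrary, and choose $\eta$ so small that $R>C_0^{2\eta}\rho_-$. Theorem 6.1 and Lemma 8.1 provide $\varphi_\omega\in\Omega_R$ with
$$|\varphi_{\omega_1}(p_k)-\varphi_\omega(p_k)|^{1/k}\to0.$$
By Lemma 4.3(a), $\varphi=\varphi_\omega$. Hence $\varphi\in\Omega_R$ for every $R>\rho_-$. Lemma 4.2 then gives a representing triple $\omega$ with $|\omega|\le\rho_-$.

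By Lemma 4.1, every representing triple has norm at least $\limsup V_n^{1/n}$. Therefore the limit exists, it equals $|\omega|$, and $\omega$ has least norm. By Lemma 4.3(b) and (c), $\omega$ is the unique reduced triple representing $\varphi$. ∎

*Proof of Corollary 1.1.* The number $V_n$ equals 1 plus twice the negative mass of $M_n$. Level $n$ has $e^{O(\sqrt n)}$ vertices, so $V_n=e^{o(n)}$ along the given sequence. Theorem A yields a triple with $|\omega|=1=\sum\alpha_i+\sum\beta_j+\gamma$. All its parameters must be non-negative. Non-negative triples are reduced, which gives uniqueness.

For the last assertion, take $\alpha=(1+\varepsilon/2,-\varepsilon/2)$, $\beta=0$ and $\gamma=0$. This triple is reduced and is not non-negative, while $V_n\le(1+\varepsilon)^n$. ∎

*Proof of Theorem B.* If (4.1) holds, Lemma 4.1 gives $V_n\le\|M\|R^n$.

Conversely, let $\rho<\infty$. Since $\varphi\ne0$ and $V_n$ is non-decreasing, $\rho\ge1$. Modulo $p_1-1$, any $f\in\Lambda$ is a finite sum $\sum f_n$, where $f_n$ is a polynomial in $p_2,p_3,\dots$, homogeneous of degree $n$.

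Let $|\omega|\le1$ and $s\in\mathbb C$ with $|s|=r$. The triple
$$\Bigl(s\alpha,\ s\beta,\ 1-s\sum\alpha_i-s\sum\beta_j\Bigr)$$
defines a point of $\Omega_{2r+1}$, at which $f$ takes the value $\sum s^n\varphi_\omega(f_n)$. Cauchy's inequality gives
$$\|f_n\|_\infty\le r^{-n}\max_{\psi\in\Omega_{2r+1}}|\psi(f)|.$$
By Theorem 7.1,
$$|\varphi(f)|\le\sum_nV_nC^n\|f_n\|_\infty\le\Bigl(\sum_nV_n(C/r)^n\Bigr)\max_{\psi\in\Omega_{2r+1}}|\psi(f)|.$$
The series converges for $r=2C\rho$. Thus $\varphi$ defines a bounded functional on a subspace of the continuous functions on the compact set $\Omega_{2r+1}$. The Hahn–Banach and Riesz theorems give (4.1) with $R=2r+1\le(4C+1)\rho$. ∎

We finish with the geometric meaning of the moduli of the parameters.

**Corollary 8.1.** *Let $0\le q,t<1$. Let $\omega$ be a reduced triple with $\varphi_\omega(p_1)=1$, with parameters ordered by decreasing modulus. Under the probability measures $|M_n|/V_n$,*
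$$\frac{\lambda_i}{n}\to\frac{|\alpha_i|}{|\omega|},\qquad\frac{\lambda'_j}{n}\to\frac{|\beta_j|}{|\omega|}$$
*in probability, for all $i,j$.*

*Proof.* Let $M_n^+$ correspond to the non-negative triple $\omega^+/|\omega|$. Lemma 4.1 and Theorem A give $|M_n|/V_n\le e^{o(n)}M_n^+$. By Gorin's theorem ([3], Theorem 1.1), the $M_n^+$-probability that some row or column frequency differs from the corresponding parameter by more than a fixed $\varepsilon>0$ is exponentially small in $n$. ∎

## Appendix

The facts in A.1–A.3 are from [8], Chapter VI, Sections 2–7, 9 and 10. Case (J) is the limit $t=q^\theta$, $q\to1$; Macdonald's Jack parameter is $1/\theta$. The analytic identities extend to negative $q,t$ by continuation in the unit bidisc.

### A.1. Cauchy, Pieri and branching formulas

Put
$$b(a,l)=\frac{a+\theta(l+1)}{a+1+\theta l}\quad\text{in case (J)},\qquad b(a,l)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}\quad\text{in case (M)}.$$
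For a box $s\in\lambda$ with arm $a$ and leg $l$, set $b_\lambda(s)=b(a,l)$. For $s\notin\lambda$, set $b_\lambda(s)=1$. Let $b_\lambda=\prod_sb_\lambda(s)$ and $Q_\lambda=b_\lambda P_\lambda$. Define
$$G(z)=\sum g_kz^k=\exp\sum_{k\ge1}\frac{p_kz^k}{k\tau_k},\qquad E(z)=\sum e_kz^k=\exp\Bigl(-\sum_{k\ge1}\frac{p_k(-z)^k}{k}\Bigr).$$
For every homomorphism $\varphi$,
$$\sum_\lambda\varphi(P_\lambda)Q_\lambda=\exp\sum_{k\ge1}\frac{\varphi(p_k)p_k}{k\tau_k}. \tag{A.1}$$

Let $\mathcal C$ and $\mathcal R$ be the unions of the columns and of the rows of $\lambda$ that meet $\lambda/\mu$. Then
$$c(g_k;\mu,\lambda)=\prod_{s\in\mathcal C}\frac{b_\lambda(s)}{b_\mu(s)},\qquad c(e_k;\mu,\lambda)=\prod_{s\in\mathcal C\setminus\mathcal R}\frac{b_\lambda(s)}{b_\mu(s)}, \tag{A.2}$$
for horizontal and vertical $k$-strips $\lambda/\mu$ respectively. Otherwise these coefficients vanish. Also,
$$P_\lambda(x,X)=\sum_\mu x^{|\lambda/\mu|}P_\mu(X)\prod_{s\in\lambda\setminus\mathcal C}\frac{b_\mu(s)}{b_\lambda(s)}, \tag{A.3}$$
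summed over horizontal strips $\lambda/\mu$.

### A.2. Duality

The dual parameters are $1/\theta$ in case (J) and $(t,q)$ in case (M). The automorphism $p_k\mapsto(-1)^{k-1}\tau_kp_k$ sends $P_\lambda$ to the function $Q_{\lambda'}$ with dual parameters. In particular, it sends $E$ to the dual series $G$. The dual constant $b_{\lambda'}$ equals $1/b_\lambda$.

### A.3. Finitely many variables

In $N$ variables, the relation $P_{\lambda+(1^N)}=z_1\cdots z_NP_\lambda$ extends the basis to weakly decreasing $\lambda\in\mathbb Z^N$. One has $P_\lambda(1/z)=P_{(-\lambda_N,\dots,-\lambda_1)}(z)$.

These Laurent polynomials are orthogonal for the scalar product $\langle\cdot,\cdot\rangle'$ on the unit torus with the non-negative weight $\Pi/N!$, where
$$\Pi(z)=\prod_{i\ne j}\frac{(z_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty}\quad\text{in case (M)},\qquad\Pi(z)=\prod_{i<j}|z_i-z_j|^{2\theta}\quad\text{in case (J)}.$$
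The squared norm of $P_\lambda$ is a product over $i<j$. With $a=\lambda_i-\lambda_j$ and $l=j-i$, the factors are, respectively,
$$\frac{(q^at^l;q)_\infty(q^{a+1}t^l;q)_\infty}{(q^at^{l+1};q)_\infty(q^{a+1}t^{l-1};q)_\infty},\qquad\frac{\Gamma(a+\theta l+\theta)\,\Gamma(a+\theta l-\theta+1)}{\Gamma(a+\theta l)\,\Gamma(a+\theta l+1)}.$$
They are positive and tend to 1 as $a\to\infty$. So, for fixed $N$, the norms are bounded above and below uniformly in $\lambda$.

In case (M), let $T_i$ replace $z_i$ by $qz_i$. Macdonald's operator
$$D=\sum_iA_iT_i,\qquad A_i=\prod_{j\ne i}\frac{tz_i-z_j}{z_i-z_j},$$
has eigenvalue $\sum_iq^{\lambda_i}t^{N-i}$ on $P_\lambda$. The operator $D^*=\sum_iA_i(1/z)T_i^{-1}$ has eigenvalue $\sum_iq^{-\lambda_i}t^{i-1}$.

The identity $A_i\Pi=T_i\bigl(A_i(1/z)\Pi\bigr)$ gives
$$\operatorname{CT}[(Df)F\,\Pi]=\operatorname{CT}[f(D^*F)\,\Pi].$$
If $t=q^\theta$ with $\theta$ a positive integer, then $\Pi$ and $A_i\Pi$ are Laurent polynomials. The relation therefore holds also for the formal series $F$ of Section 7.

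### A.4. The Vershik–Kerov asymptotics

Suppose that $\lambda$ tends to a profile $(\bar\alpha,\bar\beta)$. For every fixed $\mu$, the ratio $d_{\lambda/\mu}/d_\lambda$ tends to the value of $s_\mu$ at
$$p_1=1,\qquad p_r=\sum\bar\alpha_i^r+(-1)^{r-1}\sum\bar\beta_j^r\quad(r\ge2).$$
See [13], or [6], Theorem 8.1 with $\theta=1$.
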